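\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Dh}{\widehat{D}}

\begin{document}

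\title{Multiple transitivity by blocks with an arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group preserving a partition into at least $k$ blocks is \defbold{$k$-by-block-transitive} if it has one orbit on $k$-tuples of points from distinct blocks. Reid classified the finite groups of this kind that act faithfully on the set of blocks. We drop the assumption of faithfulness.

For $k \ge 3$ we show that the kernel of the action on blocks is transitive on the product of any $k-1$ blocks, unless $k=3$ and the group has one of three explicit quotient actions, of degree $16$, $22$ or $24$. The number $k-1$ is best possible. For every $k \ge 2$ and every $j \le k$, we then determine exactly which subgroups of the group induced on blocks arise from the stabilizer of $j$ points in distinct blocks.
\end{abstract}

\section{Introduction}

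For a group $G$ acting on a set $\Omega$, we denote by $G(\omega_1,\dots,\omega_j)$ the subgroup fixing each $\omega_i$, and by $G(e)$ the setwise stabilizer of a subset $e$. Suppose that $G$ preserves a partition of $\Omega$ into \defbold{blocks}, and let $\Omega_0$ be the set of blocks. A tuple or set of points is \defbold{distant} if its members lie in pairwise different blocks. Following Reid \cite{Reid}, we call $G$ \defbold{$k$-by-block-transitive} if $|\Omega_0| \ge k$ and $G$ has a single orbit on distant $k$-tuples. Throughout, $G_0$ is the group induced on $\Omega_0$, and $K$ is the kernel of the natural map $\pi: G \to G_0$. The group $G$ is \defbold{block-faithful} if $K$ is trivial.

Reid classified the finite block-faithful $2$-by-block-transitive groups \cite[Theorem~1.3]{Reid}, and proved that for $k \ge 3$ the only finite block-faithful examples are the $k$-transitive groups \cite[Theorem~1.1]{Reid}. For a group with nontrivial kernel, these results describe $\pi(G(\omega))$, or equivalently the orbits of $K$ on points. In particular, $K$ is transitive on each block when $k \ge 3$ \cite[Corollary~1.2]{Reid}.

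In this article we assume nothing about $K$, and we find all possible values of $\pi(G(\omega_1,\dots,\omega_j))$, for distant $j$-tuples in the whole range $1 \le j \le k$. This amounts to classifying the sets of $K$-orbits on distant $j$-tuples as $G_0$-sets. We do not list the groups themselves up to isomorphism; no such list can be expected, since the wreath product of any transitive group by a $k$-transitive group is an example.

Fix $k \ge 2$ and a $k$-by-block-transitive group $G$. Let $\Omega_1$ be a $G$-invariant partition of $\Omega$ refining $\Omega_0$, and let $G_1$ be the group induced on $\Omega_1$. We say that $G$ is a \defbold{lift} of $G_1$ if any two distant $(k-1)$-tuples with the same image in $\Omega_1$ lie in the same $K$-orbit. In that case, for $j<k$, the groups $\pi(G(\omega_1,\dots,\omega_j))$ are the same for $G$ as for $G_1$. A lift of a lift is a lift.

Three groups with blocks of size $2$ play a special role.
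\begin{itemize}
\item $\mc{E}_{16} = \Fb_2^4 \rtimes \PSL_3(2)$ acts on $\Fb^4_2$, where $\PSL_3(2)$ is the stabilizer of a nonzero vector $z$ in $\Alt(7) < \GL_4(2)$. The blocks are the cosets of $\{0,z\}$.
\item $\mc{E}_{22} = C_2 \times \M_{11}$ is generated by $\M_{11}$, acting on the $22$ cosets of $\Alt(6)$, and its centralizer.
\item $\mc{E}_{24} = 2.\M_{12}$ is the double cover of $\M_{12}$, acting on the $24$ cosets of $\M_{11}$.
\end{itemize}

Our first theorem passes from transitivity of $K$ on one block to transitivity on $k-1$ blocks. The proofs of the results stated here are completed in Section~\ref{sec:proofs}, apart from Theorem~\ref{thm:edge}, which is proved in Section~\ref{sec:two}.

\begin{thm}\label{thm:kernel}
Let $k \ge 3$ and let $G$ be a finite $k$-by-block-transitive permutation group. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $K$ is transitive on the product of any $k-1$ distinct blocks; that is, $G$ is a lift of $G_0$.
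\item $k=3$, the group $K$ has two orbits on the product of any two distinct blocks, and $G$ is a lift of $\mc{E}_{16}$, $\mc{E}_{22}$ or $\mc{E}_{24}$.
\end{enumerate}
The groups $\mc{E}_{16}$, $\mc{E}_{22}$ and $\mc{E}_{24}$ are $3$-by-block-transitive and satisfy (b).
\end{thm}

Recall that a transitive group is \defbold{semiprimitive} if each normal subgroup is transitive or semiregular.

\begin{cor}\label{cor:semi}
Let $G$ be as in Theorem~\ref{thm:kernel}, with blocks of size $m \ge 2$. Then $|K|$ is divisible by $m^{k-1}$ in case (a) and by $m^2/2$ in case (b). The group $G$ is semiprimitive if and only if $k=3$ and $G$ is $\mc{E}_{16}$, $\mc{E}_{22}$ or $\mc{E}_{24}$.
\end{cor}

Call a finite $k$-by-block-transitive group \defbold{basic} if it is block-faithful, or if $k=3$ and it is one of the three groups above. The basic groups are thus known, by \cite{Reid}. Every finite $k$-by-block-transitive group is a lift of a basic one: for $k \ge 3$ this is Theorem~\ref{thm:kernel}, and for $k=2$ one takes the action on $K$-orbits. This settles the problem for $j<k$.

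To deal with $j=k$, let $G_1$ be basic, let $e$ be a distant $k$-set for $G_1$, and let $B_1,\dots,B_k$ be the blocks meeting $e$. Put
\[
D = G_0(B_1,\dots,B_k), \qquad \Dh = G_0(\{B_1,\dots,B_k\}), \qquad H = \pi(G_1(e)) \le \Dh.
\]
If $D$ is insoluble, it has a unique nonabelian composition factor $S$ (Lemma~\ref{lem:stabilizers}), and conjugation gives a homomorphism $\varphi: \Dh \to \Aut(S)$. We identify $S$ with its group of inner automorphisms.

Say that a subgroup $R$ of $G_0$ is \defbold{realized} if $R = \pi(G(e'))$ for some finite $k$-by-block-transitive lift $G$ of $G_1$ and some distant $k$-set $e'$ with image $e$. The pointwise stabilizer of $e'$ then has image $R \cap D$, and $K$ has $|D:R \cap D|$ orbits on the product of $k$ blocks.

\begin{thm}\label{thm:main}
Let $k \ge 2$, with notation as above. Then $R$ is realized if and only if $R \le H$, $DR = \Dh$, and one of the following holds.
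\begin{enumerate}[(a)]
\item $D$ is soluble, or $\varphi(R \cap D) \ge S$.
\item $S \cong \PSL_3(2)$ and $\varphi(R)$ has odd order.
\item $k=2$, and $S$ has nonconjugate subgroups $A_1,A_2$ that are normalized by $R \cap D$ and interchanged by the other elements of $R$, where either
\begin{enumerate}[(i)]
\item $S \cong \Alt(6)$ and $A_i \cong \Alt(5)$; or
\item $S \cong \Omega^+_8(2)$, $A_i \cong \Sp_6(2)$, and $\varphi(R)$ contains $(A_1 \cap A_2)' \cong \PSU_3(3)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The next special case shows, among other things, that $k-1$ cannot be replaced by $k$ in Theorem~\ref{thm:kernel}(a) for any $k$.

\begin{cor}\label{cor:alt}
Let $k \ge 2$ and let $G$ be a finite $k$-by-block-transitive group with $n$ blocks.
\begin{enumerate}[(i)]
\item If $G_0 \ge \Alt(n)$ and $n \ge k+5$, then $K$ has at most $|G_0:\Alt(n)|$ orbits on the product of $k$ distinct blocks. The bound is attained for all such $G_0$, and it fails for $n=k+4$.
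\item If $k \ge 4$ and $G$ is regular on distant $k$-tuples, then $n \le k+4$ or $G_0$ is a Mathieu group.
\end{enumerate}
\end{cor}

The restrictions in Theorem~\ref{thm:main} come from a general result about groups with just two blocks, in other words, arc-transitive groups on complete bipartite graphs. We write $X^\infty$ for the soluble residual of a finite group $X$.

\begin{thm}\label{thm:edge}
Let the finite group $\Gamma$ act $2$-by-block-transitively with exactly two blocks $B_1,B_2$, and let $E = \Gamma(\{\omega_1,\omega_2\})$, where $\omega_i \in B_i$. Let $S$ be a nonabelian simple group and $\varphi:\Gamma \to \Aut(S)$ a homomorphism whose image contains $S$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\varphi(E) \ge S$.
\item $S \cong \PSL_3(2)$ and $\varphi(E)$ has odd order.
\item There is a factorization $S=A_1A_2$ as in Table~\ref{table:fact}, such that $E$ permutes $A_1,A_2$ in the same way as it permutes $B_1,B_2$, and $\varphi(E) \ge (A_1 \cap A_2)^\infty$.
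\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$S$ & $A_1 \cong A_2$ & $A_1 \cap A_2$ \\ \hline
$\Alt(6)$ & $\Alt(5)$ & dihedral of order $10$ \\
$\M_{12}$ & $\M_{11}$ & $\PSL_2(11)$ \\
$\Sp_4(q)$, $q \ge 4$ even & $\SL_2(q^2).2$ & soluble of order $4(q^2+1)$ \\
$\mathrm{P}\Omega^+_8(q)$ & $\Omega_7(q)$ & $\mathrm{G}_2(q)$
\end{tabular}
\caption{Factorizations of simple groups by isomorphic maximal subgroups}\label{table:fact}
\end{table}

\begin{rem} \
\begin{enumerate}[(1)]
\item Cases (b) and (c) of Theorem~\ref{thm:main} involve only finitely many groups $G_0$, as Table~\ref{table:S} shows. For $k \ge 3$ the only one is $\AGL_5(2)$, with $k=3$. For an example of (c), take $G_1 = \M_{12}$ of degree $12$, so that $H = \Aut(\Alt(6))$, and let $R<\mathrm{PGL}_2(9)$ be dihedral of order $20$. We obtain a group whose kernel has $72$ orbits on a product of two blocks.

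\item We use the classification of finite simple groups, and Reid's classification is an input to our proofs. We need no further computer calculations.

\item Imprimitive groups of rank $3$ are $2$-by-block-transitive. For these, classifications beyond the block-faithful case are due to Baykalov, Devillers and Praeger \cite{BDP}, Huang, Li and Zhu \cite{HLZ}, and Li, Yi and Zhu \cite{LYZ}. Our three exceptional groups are semiprimitive of rank $3$, so the groups themselves are known from that work. The group $\mc{E}_{22}$ contains with index $2$ the action of $\M_{11}$ that Reid singles out as almost being $3$-by-block-transitive.

\item The primitive case of Theorem~\ref{thm:edge} is close to Baumeister's study of factorizations of primitive groups \cite{Baumeister} and to the work of Fan, Li and Pan on locally primitive complete bipartite graphs \cite{FLP}. The special role of $\PSL_3(2)$ among transitive affine groups appears in \cite{Baumeister} and in Byott's paper \cite{Byott}; Section~\ref{sec:affine} gives a direct proof, along similar lines, of the form we need. The construction in Section~\ref{sec:lifts}, which gives each point one coordinate for every $k$-set through it, is modelled on the valuation method for extending partial automorphisms (see \cite{HKN}).
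\end{enumerate}
\end{rem}

\paragraph{Structure of article}
Section~2 collects the results we quote. Section~\ref{sec:two} proves Theorem~\ref{thm:edge}. In Section~4 we analyse the case $k=3$, construct lifts with prescribed stabilizers, and deduce the remaining results.

\section{Preliminaries}

Standard facts about individual simple groups are taken from \cite{ATLAS}, and the list of finite multiply transitive groups from \cite[Chapter~7]{DM}; see also \cite[\S\S2.2--2.3]{Reid}.

Let $S$ be a nonabelian simple group and $\varphi:X \to \Aut(S)$ a homomorphism. A subgroup $Y \le X$ \defbold{covers} $S$ if $\varphi(Y) \ge S$. If $Y$ covers $S$, then so does any subgroup of index $2$ in $Y$, and each normal subgroup of $Y$ either covers $S$ or lies in $\ker\varphi$.

\subsection{Consequences of the block-faithful classification}

\begin{lem}\label{lem:reid} \
\begin{enumerate}[(i)]
\item In a $2$-by-block-transitive group, every normal subgroup not contained in $K$ is transitive.
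\item In a finite $3$-by-block-transitive group, $K$ is transitive on each block.
\item The actions of $\PSL_3(2)$ on the cosets of $\Alt(4)$, and of $\M_{11}$ on the cosets of $\Alt(6)$, are $2$-by-block-transitive with blocks of size $2$.
\item Let $X$ be a point stabilizer in a finite $3$-transitive group $G_0$. Suppose that the action of $X$ on the remaining points extends to a $2$-by-block-transitive action of $X$ with blocks of size $r>1$. Then $(G_0,X,r)$ is one of
\[
(\AGL_3(2),\PSL_3(2),2), \ (\M_{11},\M_{10},2), \ (\M_{12},\M_{11},2), \ (\AGL_5(2),\PSL_5(2),8).
\]
In the last case the extended action has point stabilizer $C_2^4 \rtimes \Alt(7)$.
\end{enumerate}
\end{lem}

\begin{proof}
A normal subgroup $N \not\le K$ is transitive on blocks, so $NG(\omega)=G$ by \cite[Lemma~2.3]{Reid}. This proves (i), and (ii) is \cite[Corollary~1.2]{Reid}. In (iv), the group $X$ is affine, or alternating or symmetric in its natural action, or $\PSL_d(2)$, $\PSL_3(4)$ or $\mathrm{P}\Sigma\mathrm{L}_3(4)$ on projective points, or one of
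\[
\M_{10},\ \PSL_2(11),\ \M_{11},\ \Alt(7),\ \M_{22},\ \M_{23}
\]
of degree $10,11,11,15,22,23$ respectively. Parts (iii) and (iv) can now be read from \cite[Theorem~1.3, Tables~1 and~2]{Reid}.
\end{proof}

\begin{lem}\label{lem:stabilizers}
Let $G_1$ be a basic $k$-by-block-transitive group, and let $D$ and $H$ be as in the introduction. Suppose $D$ is insoluble. Then $D$ has exactly one nonabelian composition factor $S$, counted with multiplicity, and $S$ is given by Table~\ref{table:S}. Moreover, $D \cap \ker\varphi$ is soluble and $H \cap D$ covers $S$.
\end{lem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$G_0$, of degree $n$ & $k$ & $S$ \\ \hline
$\Alt(n)$, $\Sym(n)$ & $k \le n-5$ & $\Alt(n-k)$ \\
socle $\PSL_d(q)$, on projective points & $2$ & $\PSL_{d-2}(q)$ \\
$\Sp_{2d}(2)$ & $2$ & $\Omega^{\pm}_{2d-2}(2)$ \\
affine, of type $\SL_d(q)$ & $2$ & $\PSL_{d-1}(q)$ \\
affine, of type $\Sp_{2d}(q)$ & $2$ & $\mathrm{PSp}_{2d-2}(q)'$ \\
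affine, of type $\mathrm{G}_2(q)$, $q$ even & $2$ & $\PSL_2(q)$ \\
$C_2^4 \rtimes \Alt(7)$ & $2$ & $\PSL_3(2)$ \\
$\AGL_d(2)$ & $3$ & $\PSL_{d-2}(2)$ \\
$\M_{11}$ ($n=12$); $\M_{12}$; $\mathrm{HS}$; $\mathrm{Co}_3$ & $2$ & $\Alt(5)$; $\Alt(6)$; $\Alt(6)$; $\PSU_4(3)$ \\
socle $\M_{22}$, $\M_{23}$ or $\M_{24}$ & $n-20$; $n-21$; $n-22$ & $\Alt(5)$; $\PSL_3(4)$; $\M_{22}$
\end{tabular}
\caption{The nonabelian composition factor of an insoluble $k$-point stabilizer}\label{table:S}
\end{table}

\begin{proof}
The table follows by inspection of the multiply transitive groups. Since there is only one nonabelian composition factor, the quotient of $D$ by its soluble radical is almost simple with socle $S$, and the radical is $D \cap \ker\varphi$.

If the blocks of $G_1$ are singletons then $H = \Dh$. For the three exceptional groups $D$ is soluble. Otherwise $k=2$, and as $D$ is insoluble, \cite[Theorem~1.3]{Reid} leaves two possibilities. In the first, each point stabilizer contains the soluble residual of its block stabilizer, so $H \ge D^\infty$. In the second, $G_1 = \PSL_5(2)$ and $H \cap D \cong \PSL_3(2) \cong S$. In both cases $H \cap D$ covers $S$.
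\end{proof}

\subsection{Finite simple groups}

\begin{lem}\label{lem:simple}
Let $T$ be a finite nonabelian simple group.
\begin{enumerate}[(i)]
\item $\Out(T)$ is soluble, and $|\Out(T)|<|T|$.
\item If $Y<T$ has index $n=p^a>1$ with $p$ prime, then one of the following holds: $(T,Y)=(\Alt(n),\Alt(n-1))$; or $T=\PSL_r(q)$ with $r$ prime, $Y$ is the stabilizer of a projective point or hyperplane, and $n=(q^r-1)/(q-1)$; or $(T,n)$ is one of
\[
(\PSL_2(11),11),\quad (\M_{11},11),\quad (\M_{23},23),\quad (\mathrm{PSp}_4(3),27).
\]
\item Every coset of $T$ in $\Aut(T)$ contains two elements of different orders.
\item Let $X$ be almost simple with socle $T$, and suppose $X=P_1P_2$, where $P_1,P_2$ are isomorphic maximal subgroups not containing $T$. Then $T=(P_1 \cap T)(P_2 \cap T)$, and this factorization appears in Table~\ref{table:fact}.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is a standard consequence of the classification, and (ii) is Guralnick's theorem \cite{Guralnick}. For (iii), Lucchini and Menegazzo \cite{LM} show that there is a prime $r$ such that, for every $g \in \Aut(T)$, the orders of $g$ and $gt$ have different $r$-parts for some $t \in T$. In (iv), a result of Giudici, Li and Xia \cite[Proposition~3.3]{GLX} says that $T$ appears in Table~\ref{table:fact} and that $P_i$ is almost simple with the same socle as the group in the second column. The maximal factorizations with such factors are listed in \cite{LPS}, and each restricts to the stated factorization of $T$.
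\end{proof}

The following consequence of (ii) will be useful. For given $T$ and $p$, all proper subgroups of $p$-power index have the same index $n$. They form one conjugacy class if $n$ is even, and at most two if $n$ is odd.

We also need two facts in the opposite direction. First, $\PSL_3(2)$ acts transitively by affine maps on $\Fb_2^3$, with stabilizers of order $21$. Second, any two nonconjugate subgroups $\Alt(5)$ of $\Alt(6)$, or $\Sp_6(2)$ of $\Omega^+_8(2)$, give a factorization as in Table~\ref{table:fact}.

\section{Groups with two blocks}\label{sec:two}

\subsection{Transitive affine actions}\label{sec:affine}

In this subsection $U$ is a finite affine space over $\Fb_p$ with translation group $V$.

\begin{lem}\label{lem:affine_simple}
Let a finite nonabelian simple group $T$ act on $U$ by affine maps. Suppose that $V$ is a nontrivial irreducible $T$-module and that every orbit on $U$ has $p$-power length. Then $T \cong \PSL_3(2)$, $|U|=8$, and $T$ is transitive on $U$.
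\end{lem}

\begin{proof}
If $T$ fixed a point, it would fix only one, since $\CC_V(T)=0$, and then $p$ would divide $|U|-1$. So each point stabilizer $Y$ is a proper subgroup of $p$-power index.

A Sylow $p$-subgroup $P$ of $T$ is transitive on $T/Y$. Hence the permutation module $\Fb_p[T/Y]$ is cyclic over the local algebra $\Fb_pP$, and every proper $P$-submodule lies in the augmentation submodule. Its only irreducible quotient as a $T$-module is therefore trivial, and Frobenius reciprocity gives $\CC_V(Y)=0$. Thus $Y$ fixes just one point of $U$, so different orbits have nonconjugate stabilizers.

Put $n = |T:Y| = p^a$. By the observation after Lemma~\ref{lem:simple}, either $|U|=n$, or $n$ is odd and $|U|=2n$. The latter is not a prime power. So $T$ is transitive and embeds in $\GL_a(p)$; in particular $a \ge 2$ and $|T|<n^a$.

Now consult Lemma~\ref{lem:simple}(ii). The cases with $n$ prime are excluded. So is $\mathrm{PSp}_4(3)$, whose order exceeds $27^3$, and so is $\Alt(n)$, because $n!/2>n^{\log_2n}$ for $n \ge 8$. Hence $T=\PSL_r(q)$ and $n = (q^r-1)/(q-1)$, so $p \nmid q$. The unipotent radical of $Y$ is elementary abelian of order $x=q^{r-1}$, and $Y$ permutes its nontrivial characters in orbits of length at least $(x-1)/2$. It follows that $a \ge (x-1)/2$. Therefore $2^{(x-1)/2} \le n<2x$, which forces $x \le 9$. As $a \ge 2$, this leaves $(T,n)=(\PSL_2(7),8)$ or $(\PSL_2(8),9)$. The second is impossible because $\GL_2(3)$ is soluble.
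\end{proof}

\begin{prop}\label{prop:affine}
Let a finite group $X$ act transitively on $U$ by affine maps, let $u \in U$, and let $\varphi:X \to \Aut(S)$ be such that $X$ covers the nonabelian simple group $S$. Then either $X(u)$ covers $S$, or $S \cong \PSL_3(2)$ and $\varphi(X(u))$ has odd order.
\end{prop}

\begin{proof}
We use induction on $|U|$. Suppose $0<W<V$ is a submodule, and apply the inductive hypothesis to $U/W$. If the stabilizer of $u+W$ satisfies the second conclusion, so does $X(u)$. If it covers $S$, we apply the inductive hypothesis to its action on $u+W$.

We may therefore assume that $V$ is irreducible and that $X(u)$ does not cover $S$. The kernel of the action then lies in $\ker\varphi$, so we may take the action to be faithful. If $X$ contained a nontrivial translation, it would contain $V$; then $X=VX(u)$ and $\varphi(V)=1$, a contradiction. So $X$ acts faithfully on $V$, and has no nontrivial normal $p$-subgroup.

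Let $N$ be a minimal normal subgroup of $X$. Subnormal subgroups of $X$ have orbits of $p$-power length, so $p$ divides $|N|$. Hence $N=T_1 \times \dots \times T_\ell$ with each $T_i$ nonabelian simple. By Clifford's theorem $V$ is a semisimple $T_i$-module. Applying Lemma~\ref{lem:affine_simple} to quotients of $U$, we find that $T_i \cong \PSL_3(2)$, and that each nontrivial irreducible summand of $V$ gives a quotient of $U$ on which $T_i$ has its unique $2$-transitive action of degree $8$. Two such summands would give a quotient with an orbit of length $56$, which is impossible. Thus $U_i=U/\CC_V(T_i)$ has $8$ points.

For $j \neq i$, the action of $T_j$ on $U_i$ commutes with that of $T_i$, so it is trivial. Consequently $N$ is transitive on $\prod_i U_i$. Since $\CC_V(N)=0$, the natural map $U \to \prod_iU_i$ is injective, so $N$ is transitive on $U$.

Now $X=NX(u)$, so $\varphi(N) \ne 1$. By minimality of $N$ we get $N \cong S$. Hence $\ell=1$ and $|U|=8$, so $X=N \cong \GL_3(2)$ and $|X(u)|=21$.
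\end{proof}

\subsection{The stabilizer of a distant pair}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\Gamma^+$ be the subgroup of index $2$ preserving each block. We identify $B_1 \times B_2$ with the set of distant $2$-sets, so that $\Gamma$ acts on it with stabilizer $E$. The proof is by induction on $|B_1|$; if $|B_1|=1$ then $E=\Gamma$.

\medskip
\emph{Step 1: Reduction to the case that $\Gamma^+$ is primitive on each block.}

Otherwise there is a $\Gamma$-invariant partition of $B_1 \cup B_2$ whose parts are proper subsets of the blocks and are not singletons. Let $\delta_i$ be the part containing $\omega_i$ and let $F=\Gamma(\{\delta_1,\delta_2\})$. Then $E \le F$, and $F$ is $2$-by-block-transitive on $\delta_1 \cup \delta_2$. By induction applied to the action of $\Gamma$ on parts, one of (a)--(c) holds with $F$ in place of $E$. If it is (a), we apply induction to $F$ acting on $\delta_1 \cup \delta_2$. If it is (b), then (b) holds for $E$.

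Suppose it is (c), and put $S^*=(A_1 \cap A_2)^\infty$. We only need to show that $\varphi(E) \ge S^*$, so assume $S^* \ne 1$. Then $S^*$ is one of the simple groups $\PSL_2(11)$ and $\mathrm{G}_2(q)'$, and it is normal in $\varphi(F)$. As $A_1$ and $A_2$ are self-normalizing and nonconjugate in $S$, we have $\varphi(F) \cap S \le A_1 \cap A_2$, so $\varphi(F)/S^*$ is soluble. Apply induction to $F$ acting on $\delta_1 \cup \delta_2$, with the homomorphism $F \to \Aut(S^*)$. Neither (b) nor (c) is available for $S^*$, so $E$ covers $S^*$. Thus $S^*$ is a composition factor of $\varphi(E)$. Since $\varphi(E)^\infty \le S^*$, we conclude that $\varphi(E) \ge S^*$.

\medskip
From now on $\Gamma^+$ is primitive on each block, and we suppose that $E$ does not cover $S$. The kernel of the action on $B_1 \cup B_2$ then lies in $\ker\varphi$, and we may assume it is trivial.

\medskip
\emph{Step 2: $\Gamma^+$ is faithful on each block.}

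Let $Z_i$ be the kernel of $\Gamma^+$ on $B_i$. These two subgroups commute and are conjugate in $\Gamma$. If they are nontrivial, then $Z_i$ is transitive on $B_{3-i}$ by primitivity. Hence $\Gamma=Z_1Z_2E$, so $\varphi(Z_1Z_2) \neq 1$. It follows that both $Z_1$ and $Z_2$ cover $S$, which is absurd since they commute.

\medskip
Let $N$ be the socle of $\Gamma^+$. If $N$ is abelian, then $B_1 \times B_2$ is an affine space with translation group $N \times N$, on which $\Gamma$ acts by affine maps, and Proposition~\ref{prop:affine} gives (b). So let $N=T_1 \times \dots \times T_\ell$, with each $T_i$ isomorphic to a nonabelian simple group $T$. The stabilizers $N(\omega_1)$ and $N(\omega_2)$ are conjugate in $\Gamma$, so the two primitive actions have the same type. By the O'Nan--Scott theorem \cite{ONS}, the next four steps cover all cases.

\medskip
\emph{Step 3: $N$ is not regular on the blocks.}

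Suppose it is. As $\Gamma^+(\omega_1)$ is transitive on $B_2$, the number $|T|^\ell$ divides $|\Gamma^+(\omega_1)|=|\Gamma^+:N|$, which divides $|\Out(T)|^\ell\,\ell!$. Since $|\Out(T)|<|T|$, some prime $p$ divides $|T|$ to a higher power than it divides $|\Out(T)|$. Then $p^\ell$ divides $\ell!$, which is false.

\medskip
\emph{Step 4: $N(\omega_i)$ is not a subdirect product of the factors $T_1,\dots,T_\ell$.}

Suppose it is. For $\omega \in B_j$, the group $N(\omega)$ is then a product of full diagonal subgroups. It determines a partition $\mc{P}_j$ of $\{1,\dots,\ell\}$, which depends only on $j$ and has no singleton parts. It also determines an isomorphism $T_i \to T_{i'}$ whenever $i$ and $i'$ lie in the same part. Form the bipartite multigraph with vertex set $\mc{P}_1 \sqcup \mc{P}_2$ in which, for each $i$, an edge labelled $i$ joins the two parts containing $i$. All degrees are at least $2$, so there is a cycle, possibly of length $2$.

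Given $(\omega,\omega') \in B_1 \times B_2$ and a cycle $c$, compose the isomorphisms around $c$. The result is an automorphism of one of the factors, whose order $o_c$ does not depend on the starting edge or the direction. Since $\Gamma^+$ is transitive on $B_1 \times B_2$, for each $d$ the number of cycles with $o_c=d$ does not depend on $(\omega,\omega')$.

Now take $(\omega,\omega')=(\omega_1,t\omega_2)$, where $t=(t_1,\dots,t_\ell) \in N$ is uniformly random. The composite around $c$ depends only on those $t_i$ for which $i$ is an edge of $c$, and for each such $i$, conjugation by $t_i^{\pm 1}$ occurs in it exactly once. So if all coordinates other than $t_i$ are fixed, the composite is uniformly distributed on a coset of the inner automorphism group, and this coset does not depend on the fixed values. Of two distinct cycles, each has an edge that the other lacks. Hence the random variables $o_c$ are pairwise independent.

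The variance of the number of cycles with $o_c=d$ is therefore the sum of the variances of the indicators of the events $o_c=d$. This variance is zero for every $d$, so each $o_c$ is constant. That contradicts Lemma~\ref{lem:simple}(iii).

\medskip
\emph{Step 5: If the actions are of product type with almost simple components and $\ell \ge 2$, then (b) holds.}

Here $N$ is a minimal normal subgroup that is not simple, so $\varphi(N)=1$. We have $B_j=\prod_i\Delta_{j,i}$, where $\Delta_{j,i}$ is the set of orbits of $\prod_{i' \ne i}T_{i'}$ on $B_j$, and the normalizer of $T_i$ in $\Gamma^+$ induces on $\Delta_{j,i}$ an almost simple group with socle $T_i$.

Let $\Theta_i$ be the set of $T_i$-orbits on $\Delta_{1,i} \times \Delta_{2,i}$. Then $\prod_i\Theta_i$ is the set of $N$-orbits on $B_1 \times B_2$, so $\Gamma$ acts on it transitively with stabilizer $NE$. The group $T_1\CC_{\Gamma^+}(T_1)$ acts trivially on $\Theta_1$. Since $\Out(T)$ is soluble, the normalizer of $T_1$ in $\Gamma$ induces a soluble group $O$ on $\Theta_1$. Thus $\Gamma$ acts on $\prod_i\Theta_i \cong \Theta_1^\ell$ through the product action of $O \wr \Sym(\ell)$, and $O$ is transitive.

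Soluble primitive groups are affine, so $O$ embeds in an iterated wreath product of affine groups, acting imprimitively on $\Theta_1=V_1 \times \dots \times V_r$ for some vector spaces $V_j$. The projections of $\Theta_1^\ell$ onto $V_1^\ell \times \dots \times V_j^\ell$ give a chain of stabilizers
\[
\Gamma=F_0 \ge F_1 \ge \dots \ge F_r=NE,
\]
in which $F_{j-1}$ acts transitively by affine maps on $V_j^\ell$ with stabilizer $F_j$. As $\varphi(NE)=\varphi(E)$, there is a first $j$ for which $F_j$ does not cover $S$. Proposition~\ref{prop:affine} shows that $S \cong \PSL_3(2)$ and that $\varphi(F_j)$ has odd order. So (b) holds.

\medskip
\emph{Step 6: If $\ell=1$, then (c) holds.}

Since $\Gamma/N$ is soluble, $\varphi$ restricts to an isomorphism $N \to S$, and we identify the two groups. We have $\Gamma^+=\Gamma^+(\omega_1)\Gamma^+(\omega_2)$, where the factors are isomorphic maximal subgroups not containing $N$. By Lemma~\ref{lem:simple}(iv), the groups $A_i=N(\omega_i)$ give a factorization from Table~\ref{table:fact}. The group $E$ permutes them as required, and contains $A_1 \cap A_2$.
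\end{proof}

\section{$k$-by-block-transitive groups}

\subsection{The three exceptional groups}

\begin{lem}\label{lem:exist}
The groups $\mc{E}_{16}$, $\mc{E}_{22}$ and $\mc{E}_{24}$ are $3$-by-block-transitive, with $|K|=2$.
\end{lem}

\begin{proof}
In each case $K$ is generated by the involution that swaps the two points of every block.

Since $\Alt(7)$ is $2$-transitive on the nonzero vectors of $\Fb_2^4$, the stabilizer of $0$ in $\mc{E}_{16}$ is transitive on the $14$ points outside $\{0,z\}$. The group $\mc{E}_{24}$ has rank $3$ \cite[Theorem~1 and the remarks following it]{HLZ}, so its point stabilizer is transitive on the $22$ points in the other blocks. These two actions are those of Lemma~\ref{lem:reid}(iii), so $\mc{E}_{16}$ and $\mc{E}_{24}$ are $3$-by-block-transitive.

Now let $\M_{11}$ act on $22$ points, and let $Q \cong Q_8$ be the subgroup fixing each of three given blocks. For any two of these blocks, $Q$ is a Sylow $2$-subgroup of the group fixing both, so by Lemma~\ref{lem:reid}(iii) it is transitive on their product. The image of $Q$ in $\Sym(2)^3$ has order at most $4$, so it is the subgroup of elements that swap the points of an even number of the three blocks. Together with $K$ it generates $\Sym(2)^3$. Hence $\mc{E}_{22}$ is $3$-by-block-transitive.
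\end{proof}

\begin{prop}\label{prop:triples}
Let $G$ be a finite $3$-by-block-transitive permutation group, and suppose $K$ has $r>1$ orbits on the product of two distinct blocks. Then $r=2$ and $G$ is a lift of $\mc{E}_{16}$, $\mc{E}_{22}$ or $\mc{E}_{24}$.
\end{prop}

\begin{proof}
Let $B_1,B_2$ be distinct blocks and let $\omega_i \in B_i$. By Lemma~\ref{lem:reid}(ii) we have $G(\omega_1)/K(\omega_1) \cong G_0(B_1)$. This group acts $2$-by-block-transitively on the set of $K(\omega_1)$-orbits in $\Omega \setminus B_1$, with blocks of size $r$ and point stabilizer $\pi(G(\omega_1,\omega_2))$. So Lemma~\ref{lem:reid}(iv) applies.

Suppose $G_0=\AGL_5(2)$. Then $G_0(B_1,B_2) \cong C_2^4 \rtimes \Alt(8)$, whereas $\pi(G(\omega_1,\omega_2)) \cong C_2^4 \rtimes \Alt(7)$. But Theorem~\ref{thm:edge}, applied to $G(\{B_1,B_2\})$, shows that $G(\omega_1,\omega_2)$ covers $\Alt(8)$, a contradiction. Hence $r=2$, and $G_0$ is $\AGL_3(2)$, $\M_{11}$ or $\M_{12}$, of degree $8$, $11$ or $12$. The stabilizer in $G_0$ of three blocks is $C_2^2$, $Q_8$ or $C_3^2 \rtimes Q_8$ respectively; in each case its abelianization has order $4$.

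Call the $K$-orbit of a distant $2$-set its \defbold{colour}. Two colours occur between any two blocks, and since $K$ is transitive on each block, both occur at each point of those blocks.

\medskip
\emph{Claim: For a distant triple in three given blocks, any two of the three colours determine the third.}

All four combinations of two of the colours occur, because the corresponding pairs share just one point. On the other hand, the triples of colours that occur form a single orbit of the stabilizer in $G_0$ of the three blocks. This group acts on the colours through an abelian quotient, so the orbit has length at most $4$. The claim follows.

\medskip
For points $\omega,\omega'$ of the same block, write $\omega \approx \omega'$ if $\{\omega,\nu\}$ and $\{\omega',\nu\}$ have the same colour for every $\nu$ outside that block. Suppose the colours agree for one point $\nu$. By the claim they agree for all points in a third block, and then by the claim again they agree throughout the block of $\nu$. So $\omega \approx \omega'$. It follows that the $G$-invariant relation $\approx$ has exactly two classes in each block.

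Let $G_1$ be the group induced on the classes, and let $K_1$ be the image of $K$. The colour of a pair depends only on its classes, so $G$ is a lift of $G_1$. An element of $K_1$ fixing one class fixes all classes, because it preserves colours. Thus $K_1$ is central of order $2$. We identify $G_1$ using Lemma~\ref{lem:reid}(i).

If $G_0=\M_{11}$, then $G_1=K_1 \times \M_{11}$, as the Schur multiplier is trivial. The factor $\M_{11}$ is transitive, with point stabilizer of index $2$ in $\M_{10}$. Hence $G_1 \cong \mc{E}_{22}$.

If $G_0=\M_{12}$, the extension does not split, since a direct factor $\M_{12}$ would be transitive and $\M_{11}$ has no subgroup of index $2$. So $G_1=2.\M_{12}$, and a point stabilizer is the unique complement to $K_1$ in a block stabilizer. Hence $G_1 \cong \mc{E}_{24}$.

If $G_0=\AGL_3(2)$, let $N$ be the preimage of the translation group. It is transitive of order $16$, so $G_1=N \rtimes \GL_3(2)$. Squaring defines a $\GL_3(2)$-invariant quadratic form $N/K_1 \to K_1$. A quadratic form in three variables over $\Fb_2$ has a nontrivial zero, so this form vanishes and $N$ is elementary abelian. As a module, $N$ does not split over $K_1$, since a complement would be an intransitive normal subgroup. There is only one such module, because $H^1(\GL_3(2),\Fb_2^3)$ has order $2$. So $G_1$ is unique as a permutation group, and by Lemma~\ref{lem:exist} it is $\mc{E}_{16}$.
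\end{proof}

\subsection{Constructing lifts}\label{sec:lifts}

\begin{defn}
Let $G \le \Sym(\Omega)$ be finite and $k$-by-block-transitive, let $e$ be a distant $k$-set, let $P=G(e)$, and let $U$ be a $P$-set. A \defbold{local model} for $U$ consists of a finite group $\Lambda$, a surjective homomorphism $\rho:\Lambda \to P$ with kernel $M$, and a finite $\Lambda$-set $\bigsqcup_{\omega \in e}C_\omega$ with $\lambda C_\omega=C_{\rho(\lambda)\omega}$, such that:
\begin{enumerate}[(i)]
\item $M$ is transitive on the product of any $k-1$ of the sets $C_\omega$;
\item the set of $M$-orbits on $\prod_{\omega \in e}C_\omega$ is isomorphic to $U$ as a $P$-set.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:lift}
Suppose that $U$ has a local model and that the pointwise stabilizer of $e$ is transitive on $U$. Then for each $u \in U$ there is a finite $k$-by-block-transitive lift of $G$ in which the stabilizer of some distant $k$-set over $e$ maps onto $P(u)$.
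\end{lem}

\begin{proof}
Let $\mc{F}$ be the set of distant $k$-sets. For $f \in \mc{F}$ choose $t_f \in G$ with $t_fe=f$, taking $t_e=1$. Define
\begin{align*}
\widetilde{G} &= \{(g,(\lambda_f)_{f \in \mc{F}}) \in G \times \Lambda^{\mc{F}} \mid \rho(\lambda_f)=t_{gf}\inv g\,t_f \text{ for all } f\},\\
\widetilde{\Omega} &= \{(\omega,(c_f)_{f \ni \omega}) \mid \omega \in \Omega,\ c_f \in C_{t_f\inv\omega}\}.
\end{align*}
Then $\widetilde{G}$ is a group under $(g,(\lambda_f))(g',(\lambda'_f))=(gg',(\lambda_{g'f}\lambda'_f))$, and it maps onto $G$ with kernel $N=M^{\mc{F}}$. The element $(g,(\lambda_f))$ acts on $\widetilde{\Omega}$ by sending $(\omega,(c_f))$ to $(g\omega,(c'_f))$, where $c'_{gf}=\lambda_fc_f$. As blocks we take the preimages of the blocks of $\Omega$.

The set of tuples lying over a distant tuple $(\omega_1,\dots,\omega_j)$ of $\Omega$ is
\[
\prod_{f \in \mc{F}}\ \prod_{\omega_i \in f}C_{t_f\inv\omega_i},
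\]
and $N$ acts on the factors indexed by $f$ through independent copies of $M$. By (i), the action on a factor is transitive unless $f$ contains $k$ of the points $\omega_i$. So $N$ is transitive on the tuples over any distant $(k-1)$-tuple. By (ii), the $N$-orbits on the distant $k$-sets over $e$ form a $P$-set isomorphic to $U$.

Since the pointwise stabilizer of $e$ is transitive on $U$, the group $\widetilde{G}$ is $k$-by-block-transitive. The stabilizer of a $k$-set in the $N$-orbit corresponding to $u$ maps onto $P(u)$. The permutation group induced by $\widetilde{G}$ on $\widetilde{\Omega}$ is the required lift.
\end{proof}

\begin{lem}\label{lem:models}
A finite $P$-set $U$ has a local model in each of the following cases.
\begin{enumerate}[(i)]
\item $U$ is an affine space and $P$ acts by affine maps.
\item $k=2$ and $U=\Delta_1 \times \Delta_2$, where $P$ acts on $\Delta_1 \sqcup \Delta_2$ and permutes the two nonempty parts as it permutes the two points of $e$.
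\end{enumerate}
\end{lem}

\begin{proof}
(i) Identify $U$ with a vector space $V$, so that $h \in P$ acts as $v \mapsto h \cdot v+b(h)$ with $v \mapsto h \cdot v$ linear. Put $C_\omega=V \times \{\omega\}$. The semidirect product $V^e \rtimes P$ acts on $\bigsqcup C_\omega$, with $((v_\omega),h)$ sending $(c,\omega)$ to $(h \cdot c+v_{h\omega},h\omega)$. Since $b$ is a cocycle, the elements satisfying $\sum_\omega v_\omega=b(h)$ form a subgroup $\Lambda$. It maps onto $P$, with kernel $M=\{(v_\omega) \mid \sum v_\omega=0\}$. This kernel is transitive on the product of any $k-1$ of the $C_\omega$. Its orbits on $\prod C_\omega$ are the fibres of the sum map to $U$, which is $\Lambda$-equivariant.

(ii) Let $I_1,I_2$ be two copies of a set of size $|\Delta_1|$. Let $P$ act on $I_1 \sqcup I_2$ through $\Sym(e)$, by exchanging the copies. Put $M=\Sym(I_1) \times \Sym(I_2)$ and $\Lambda=M \rtimes P$. Let $C_i$ be the set of pairs $(\beta_i,y_{3-i})$, where $\beta_i:I_i \to \Delta_i$ is a bijection and $y_{3-i} \in I_{3-i}$. Then $\Lambda$ acts naturally on $C_1 \sqcup C_2$, and $M$ is transitive on each $C_i$. The $M$-orbits on $C_1 \times C_2$ are the fibres of the equivariant surjection
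\[
((\beta_1,y_2),(\beta_2,y_1)) \mapsto (\beta_1(y_1),\beta_2(y_2)). \qedhere
\]
\end{proof}

We now return to the notation of Theorem~\ref{thm:main}. If $D$ is soluble, we take $\varphi$ to be trivial.

\begin{prop}\label{prop:descent}
Suppose that $F$ is realized, and let $R \le F$ satisfy $DR=\Dh$. Then $R$ is realized in each of the following cases.
\begin{enumerate}[(i)]
\item The action of $F$ on $F/R$ preserves the structure of an affine space.
\item $k=2$ and $F/R \cong \Delta_1 \times \Delta_2$, where $F$ acts on $\Delta_1 \sqcup \Delta_2$ and permutes the parts as it permutes $B_1,B_2$.
\item $\varphi(R \cap D) \ge \varphi(F \cap D)^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=\pi(G(e'))$ for a suitable lift $G$, and regard $F/R$ as a $G(e')$-set. The pointwise stabilizer of $e'$ has image $F \cap D$, which is transitive on $F/R$ because $DR=\Dh$. So (i) and (ii) follow from Lemmas~\ref{lem:lift} and~\ref{lem:models}.

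For (iii), put $Y=F \cap D \cap \ker\varphi$ and $Z=Y(F \cap D)^\infty$. These subgroups are normal in $F$, and both $Y$ and $(F \cap D)/Z$ are soluble. The hypothesis gives $ZR=YR$. Refine $F \cap D \ge Z \ge Y \ge 1$ to a series of normal subgroups of $F$ in which all factors except $Z/Y$ are elementary abelian. Multiplying the terms by $R$ gives a chain of subgroups from $F$ to $R$. If $X/X^*$ is one of the elementary abelian factors, then in the action of $XR$ on $XR/X^*R$, the group $X$ induces a transitive elementary abelian normal subgroup. This action is therefore affine, and we can descend the chain using (i).
\end{proof}

\subsection{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $k=3$ use Lemma~\ref{lem:exist} and Proposition~\ref{prop:triples}. Let $k \ge 4$ and argue by induction. Take a point $\omega$ in a block $B$. By Lemma~\ref{lem:reid}(ii), $K$ is transitive on $B$. The group $G(\omega)$ is $(k-1)$-by-block-transitive on $\Omega \setminus B$, and it induces $G_0(B)$ on the remaining blocks, with kernel $K(\omega)$. If this action satisfies (a), then so does $G$.

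Otherwise $k=4$, and $G_0(B)$ is $\AGL_3(2)$, $\M_{11}$ or $\M_{12}$, of degree $8$, $11$ or $12$. As $G_0$ is $4$-transitive, we must have $G_0=\M_{12}$. Moreover, $K$ has exactly two orbits on the distant $3$-sets in three given blocks. The setwise stabilizer of these blocks in $G_0$ is $\AGL_2(3)$. It acts on the two orbits, and the pointwise stabilizer $C_3^2 \rtimes Q_8$ must interchange them. But $C_3^2 \rtimes Q_8$ lies in the derived group of $\AGL_2(3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
The group $K$ has an orbit of length $m^{k-1}$ in case (a), and of length $m^2/2$ in case (b). By Lemma~\ref{lem:reid}(i) and (ii), $G$ is semiprimitive if and only if $|K|=m$. This happens exactly in case (b) with $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} Let $R=\pi(G(e'))$, where $e'=\{\omega_1,\dots,\omega_k\}$ and $\omega_i$ lies in the block of $G$ corresponding to $B_i$, which we also call $B_i$. Clearly $R \le H$. Also $DR=\Dh$, since $G(e')$ induces $\Sym(k)$ on $e'$. Suppose $D$ is insoluble, and set
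\[
\Gamma=G(\{B_1,B_2\}) \cap G(\omega_3,\dots,\omega_k), \qquad E=\Gamma(\{\omega_1,\omega_2\}).
\]
By Theorem~\ref{thm:kernel} and Lemma~\ref{lem:reid}(ii), $K$ is transitive on the product of any $k-2$ blocks, so $\pi(\Gamma) \ge D$. Thus Theorem~\ref{thm:edge} applies to the action of $\Gamma$ on $B_1 \cup B_2$ and the homomorphism $\varphi\pi$. We consider its three conclusions in turn.

If $E$ covers $S$, then so does its subgroup $G(\omega_1,\dots,\omega_k)$ of index $2$, and (a) holds.

If $S \cong \PSL_3(2)$ and $\varphi\pi(E)$ has odd order, then $k \le 3$ by Table~\ref{table:S}. So $E$ has index $1$ or $3$ in $G(e')$, and (b) holds.

In the last case, some element of $\Dh$ interchanges the nonconjugate factors $A_1,A_2$ of a factorization in Table~\ref{table:fact}. By Table~\ref{table:S}, $S$ is $\Alt(6)$, $\Omega_8^+(2)$, or $\Sp_4(q)$ with $q \ge 4$ even. The group $\Sp_4(q)$ arises only for $G_0$ affine of type $\Sp_6(q)$. There $\Dh$ acts on $S$ by automorphisms induced by semilinear maps, and these preserve both classes of subgroups $\SL_2(q^2).2$; so this does not occur. If $k \ge 3$, then $G_0$ is alternating or symmetric of degree $k+6$, and $\varphi(\Dh) \le \Sym(6)$ preserves both classes of subgroups $\Alt(5)$; so this does not occur either. Hence $k=2$ and $R=\pi(E)$, and (c) holds.

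\medskip
\emph{Sufficiency.} Let $R \le H$ with $DR=\Dh$. The group $H$ is realized by $G_1$ itself. If (a) holds, then $R$ is realized by Proposition~\ref{prop:descent}(iii).

In cases (b) and (c), put $X=H \cap D \cap \varphi\inv(S)$. This is a normal subgroup of $H$, and $\varphi(X)=S$ by Lemma~\ref{lem:stabilizers}. So $XR$ satisfies (a), and is realized.

In case (b), $\varphi(R)$ lies in a subgroup $A$ of $S$ of order $21$, so $\varphi(XR)=S$. The action of $S$ on $S/A$ is affine. By Proposition~\ref{prop:descent}(i), the group $F=XR \cap \varphi\inv(A)$, which contains $R$, is realized. As $\varphi(F)$ is soluble, Proposition~\ref{prop:descent}(iii) shows that $R$ is realized.

In case (c), let $\Delta_i$ be the set of $S$-conjugates of $A_i$. Then $XR$ permutes $\Delta_1,\Delta_2$ as it permutes $B_1,B_2$, and $X$ is transitive on $\Delta_1 \times \Delta_2$ because $S=A_1A_2$. The stabilizer $F$ of $\{A_1,A_2\}$ in $XR$ contains $R$, and is realized by Proposition~\ref{prop:descent}(ii). Finally,
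\[
\varphi(F \cap D)^\infty \le (A_1 \cap A_2)^\infty \le \varphi(R \cap D),
\]
where the second inclusion holds because $|R:R \cap D|=2$. So $R$ is realized, by Proposition~\ref{prop:descent}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
(i) Here $S=\Alt(n-k)$ and $\varphi(\Dh) \le \Sym(n-k)$, so only case (a) of Theorem~\ref{thm:main} is possible. Thus $R \cap D \ge \Alt(n-k)$, which gives the bound. It is attained by taking $G_1=G_0$ and $R=\Dh \cap \Alt(n)$. If $n=k+4$, then $D$ is soluble, so the stabilizer in $\Dh$ of one further block is realized; the corresponding kernel has four orbits.

(ii) In this case $R \cap D$ is trivial, so by the proof of (i) we cannot have both $G_0 \ge \Alt(n)$ and $n \ge k+5$. The finite $4$-transitive groups not containing the alternating group are Mathieu groups.
\end{proof}

\end{document}
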